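\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ac}{{\em ac} }
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact scaling of net current correlations in a two-dimensional random potential under \ac bias}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the correlations of the net currents of a particle driven by a slow \ac field of amplitude $F$ through an $L\times L$ lattice of random barriers. The derivation is rigorous for any disorder strength, provided that $F$ is below an inverse power of $\ln L$, so that $FL$ may be arbitrarily large. The structure factor is found in closed form in terms of two equilibrium constants. It yields the logarithmic law seen in simulations, together with its amplitude. The correlation length is always at least of order $\min(L,1/F)$, and it is of exactly this order for weak disorder. There the two scaling exponents, previously estimated as $0.983$ and $0.78$, both equal one. We also find that the currents form lanes along the field, whose correlations span the system even when $FL\to\infty$.
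\end{abstract}

\maketitle

Transport in a disordered medium is often governed by structures much larger than the disorder itself \cite{bg}. A periodic force adds a further ingredient, since an asymmetric landscape rectifies it into a steady flow \cite{reimann}. A random landscape has no asymmetry on average, but each part of it has some. Makeev, Der\'enyi, and Barab\'asi discovered that in two dimensions (2D) the resulting net currents organize into large vortices \cite{mdb}. Their simulations, continued in Ref.~\cite{makeev}, gave a logarithmic correlation function. They also gave a correlation length $\xi\sim L^{\alpha}$ at the smallest fields and $\xi\sim F^{-\beta}$ at larger ones, with $\alpha=0.983\pm0.008$ and $\beta=0.78\pm0.01$. To our knowledge, none of these laws has been derived.

Hints of a mechanism come from related systems. A local drive acts on a diffusing density as a dipole \cite{smm}, and a phenomenological theory of random dipoles explains logarithmic density correlations in active matter \cite{ro}. Quenched random currents and transverse forces appear in field theories of driven disordered media \cite{bj,ldg}. On the rigorous side, the linear response of a walk among random barriers obeys the Einstein relation \cite{ggn}, for which a rate is now known in the continuum \cite{bx}. The spatial fluctuations of the linear response are also understood \cite{mo,akm,dgo}. These results do not determine the net currents, which vanish in linear response. Nor does any finite order in $F$ suffice once $FL$ is large.

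In this Letter, we obtain the large-scale correlations of the net currents without expanding in $FL$ or in the disorder strength. We prove the logarithmic law, correct the exponents, and show that the flow has a component which remains correlated across the whole system.

The model is that of Ref.~\cite{mdb}. The sites $x=(x_1,x_2)$ form a periodic square lattice with $N=L^2$ sites. Each bond $b$ has the hopping rate $c_b=e^{-U\eta_b}$, where $U>0$ and the $\eta_b$ are independent and uniform on $[0,1]$. The field multiplies the rates of jumps in the directions $\pm e_1$ by $e^{\pm F}$. We regard a function on the bonds $(x,x+e_i)$ as a vector field, and set $\nabla_if(x)=f(x+e_i)-f(x)$ and $M_if(x)=[f(x+e_i)+f(x)]/2$. Products are taken bond by bond, a site function being evaluated at $x$. With the stationary density $P$ normalized to spatial mean one, the conserved current is
\begin{equation}
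J=cD,\quad D=-\nabla P+(vM_1P-\gamma\nabla_1P)e_1,
\label{J}
\end{equation}
where $v=2\sinh F$ and $\gamma=\cosh F-1$. For a slow square wave the net current is $\cJ=[J(F)+J(-F)]/2$. Its correlations are measured by
\begin{align}
g(x)&=\frac1{Nv^4}\sum_y\cJ(y)\cdot\cJ(y+x),\nonumber\\
C(x)&=2-2\av{g(x)/g(0)},
\end{align}
where $\av{\cdot}$ is the disorder average. The mean $C(r)$ of $C(x)$ over $|x|=r$ is the correlation function of Ref.~\cite{mdb}. It equals 2 where correlations vanish.

Our results involve a few constants of the undriven resistor network with conductances $c_b$. For $k=1,2$, let $\phi^k$ be the periodic function of zero mean for which $E^k=e_k+\nabla\phi^k$ produces a conserved current $j^k=cE^k$. The conductivity of the sample is $A_{ik}=N^{-1}\sum_xj^k_i(x)$. We write $\phi=\phi^1$ and define
\begin{align}
\sigma&=\av{A_{11}},& Q_k&=N\Var A_{1k},\nonumber\\
\theta&=\sigma^2/\av{|j^1(0)|^2},&\kappa&=(Q_1+3Q_2)/16\pi .
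\end{align}
The $Q_k$ converge as $L\to\infty$ (Theorem 2 of Ref.~\cite{dgo}), and we show below that both limits are positive. Throughout, $U$ is fixed and $L$ is large. Constants implied by $\lesssim$ and $O$ depend only on $U$. The letter $\Lambda$ denotes a power of $\ln L$, whose exponent depends only on $U$ and may change from line to line.

The first result gives the structure factor. Let $\mu(x)$ be a probability weight of width $s\le L$, meaning that $\sum_x|\nabla\mu|\lesssim1/s$, and let $\tilde\mu(q)=\sum_x\mu(x)\cos(q\cdot x)$. There is an exponent $n_0(U)$ such that, for $0<F\le(\ln L)^{-n_0}$,
\begin{equation}
\Big|\sum_x\mu(x)\av{g(x)}-\cG_\mu\Big|\le\Lambda\,(F^{1/2}+s^{-1/2}),
\label{main}
\end{equation}
where $\cG_\mu=N^{-1}\sum_{q\ne0}\tilde\mu(q)S(q)$ and
\begin{equation}
S(q)=\frac{q^2q_2^2\,(Q_1q_1^2+Q_2q_2^2)}{(q^4+v^2q_1^2)^2}.
\label{S}
\end{equation}
The wave vectors lie in $(-\pi,\pi]^2$. Note that $S(0,q_2)=Q_2/q_2^2$ does not depend on the field. If $\mu$ is uniform on the $s\ll L$ rows starting at $x_2=tL$, with $0\le t\le1$, only these modes contribute, and
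\begin{equation}
\cG_\mu\to\tfrac12Q_2\big(t^2-t+\tfrac16\big).
\label{lanes}
\end{equation}
Thus there are lanes of net current, parallel to the field and of width of order $L$, however large $FL$ is.

The other results concern the scaling limit, in which $L\to\infty$ and $F$ vanishes faster than every inverse power of $\ln L$. Let $\ell=\min(L,1/F)$ and $\cL(r)=\max[\ln(\ell/r),0]$. Uniformly in $1\le r\le L/2$,
\begin{equation}
C(r)=2-2\Big[\theta+O\Big(\frac{\ln2r}{r^2}\Big)\Big]\frac{\cL(r)}{\ln\ell}+o(1).
\label{log}
\end{equation}
This is the logarithmic law. Its slope is $2\theta/\ln\ell$.

Locating the point $C=2$ requires more precision. Let $\bar C(r)$ be the mean of $C(x)$ over the bin $r\le|x|<r+s$, with $s=\ell^{1/2}$, and let $\cG(r)$ be $\cG_\mu$ for the uniform weight on this bin. Uniformly in $0\le r\le L/2$,
\begin{equation}
\frac{\kappa\ln\ell}{2\theta}\,[2-\bar C(r)]=\cG(r)+o\big(1+\cL(r+s)\big).
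\label{fine}
\end{equation}
If $FL\to\lambda<\infty$ and $r/L\to t>0$, then
\begin{equation}
\cG(r)\to\sum_{n\in\mathbb Z^2\setminus0}S(2\pi n)\big|_{v=2\lambda}\,\mathrm J_0(2\pi|n|t),
\label{collapse}
\end{equation}
where $\mathrm J_0$ is the Bessel function. The scaling variable is therefore $FL$. If $FL\to\infty$ and $z=Fr$ stays away from zero, then
\begin{align}
\cG(r)={}&\frac{(Q_1-Q_2)H(z)+4Q_2B_0(z)}{16\pi}\nonumber\\
&+Q_2\Big(\frac1{12}-\frac r{\pi L}+\frac{r^2}{4L^2}\Big)+o(1).
\label{bessel}
\end{align}
Here $B_n=I_nK_n$ is a product of modified Bessel functions, and $H=B_0-2B_1+B_2$.

Following Ref.~\cite{mdb}, but with binned distances, we define $\xi$ as the first $r\le L/2$ at which $\bar C(r)\ge2$, and set $\xi=L/2$ if there is none. Let
\begin{equation}
\varrho_*=\max_{z>0}\frac{-H(z)}{4B_0(z)-H(z)+4\pi/3}>0 .
\end{equation}
With the limiting values of the $Q_k$, we find
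\begin{align}
&\xi\gtrsim\min(L,1/F)&&\text{for every }U,\label{xi1}\\
&\xi\lesssim\min(L,1/F)&&\text{if }Q_2/Q_1<\varrho_*.\label{xi2}
\end{align}
The condition in Eq.~(\ref{xi2}) holds for all sufficiently small $U$, and then $\alpha=\beta=1$. If instead $Q_2/Q_1>\varrho_*$ and $FL\to\infty$, the lanes take over:
\begin{equation}
\xi/L\to2/\pi-\sqrt{4/\pi^2-1/3}=0.368\ldots.
\label{xi3}
\end{equation}
For every $U$, Eq.~(\ref{xi1}) excludes $\beta=0.78$ as an asymptotic exponent.

We now turn to the proofs. They rest on the sensitivity method of Naddaf and Spencer and of Gloria and Otto \cite{go}, on the classical two-scale expansion, and on a martingale decomposition like that of Ref.~\cite{bsw}. The main task is to keep control of the driven steady state when $FL\gg1$.

We write $(f,u)=N^{-1}\sum fu$, summed over sites or bonds, and $\|f\|^2=(f^*,f)$. Fourier coefficients are $\hat f(q)=(\chi_q,f)$, with $\chi_q=e^{-iq\cdot x}$. With $[q]=\max(|q|,1/L)$, let
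\[
\|f\|_1=\|\nabla f\|+\|f\|/L,\quad\|f\|_{-1}^2=\sum_q|\hat f(q)|^2/[q]^2 .
\]
Then $|(f,u)|\lesssim\|f\|_{-1}\|u\|_1$. Since $\sum_q[q]^{-2}\lesssim N\ln L$, we also have $\|u\|_\infty\lesssim L\sqrt{\ln L}\,\|u\|_1$. The notation $X=\tO(y)$ means $\av{|X|^2}^{1/2}\le\Lambda y$, with $\|X\|$ in place of $|X|$ for a field. Repeated indices $k,l$ are summed.

Three published estimates are used. First, there is $\epsilon>0$ such that a function $u$, harmonic in a box of radius $m$ for conductances with bounded ratios, obeys $|\nabla u|\lesssim m^{-\epsilon}(\max u-\min u)$ at the center \cite{delmotte}. Second, for every $p<\infty$ and uniformly in $L$ \cite{gno1,gno2,marahrens},
\begin{align}
&\av{|E^k_b|^p}\lesssim_p1,\quad\av{|\nabla G(x,y)|^4}^{1/4}\lesssim(1+|x-y|)^{-1},\nonumber\\
&\av{|\nabla_x\nabla_yG(x,y)|^4}^{1/4}\lesssim(1+|x-y|)^{-2}.
\label{green}
\end{align}
Here $G$ is the periodic Green function of the undriven network, and the constants are uniform for $U\le1$. Third, let a dot denote the derivative along a real variation $\dot c$ with $\|\dot c\|=1$, and let $|\partial X|=\sup_{\dot c}|\dot X|$. For $p\ge2$,
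\begin{equation}
\av{|X-\av X|^p}^{1/p}\lesssim\sqrt p\,L^{-1}\av{|\partial X|^p}^{1/p}.
\label{pisier}
\end{equation}
This is the Gaussian inequality of Maurey and Pisier \cite{pisier}. It applies because each $c_b$ is a Lipschitz function of a Gaussian variable.

Order the bonds, and let $\Delta_bX$ be the change in the conditional mean of $X$ when $c_b$ is revealed. Increments at different bonds are orthogonal, and the one-variable form of Eq.~(\ref{pisier}) bounds them:
\begin{equation}
X-\av X=\sum_b\Delta_bX,\quad\av{|\Delta_bX|^p}\lesssim_p\av{|\partial X/\partial c_b|^p}.
\label{mart}
\end{equation}
Since $\partial\phi^k(x)/\partial c_b=-E^k_b\nabla G(b,x)$, Eqs.~(\ref{green}) and (\ref{mart}) give, for $x\ne0$,
\begin{align}
\av{[\phi(x)-\phi(0)]^2}&\lesssim\ln2|x|,\label{phiinc}\\
\av{j^1(0)\cdot j^1(x)}&=\sigma^2+O(|x|^{-2}\ln2|x|).\label{jj}
\end{align}
For Eq.~(\ref{phiinc}) one uses the bound on $\nabla G$ when $|b|\le2|x|$, and that on $\nabla\nabla G$ otherwise. The error in Eq.~(\ref{jj}) is at most of order $\sum_b(1+|b|)^{-2}(1+|b-x|)^{-2}$.

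The first step is an identity for the response of the driven state to a change of the barriers. Put $w=\dot P/P$. Differentiating Eq.~(\ref{J}) gives
\begin{equation}
\dot J=\dot cD+JMw-a\nabla w,
\label{response}
\end{equation}
where $a_b$ is half the sum of the two one-way fluxes across $b$. Both $J$ and $\dot J$ are conserved. Hence $(\nabla w,\dot J)=0$ and $(\nabla w,JMw)=(\nabla(w^2),J)/2=0$, so that $(\nabla w,a\nabla w)=(\nabla w,\dot cD)$. The normalization $(P,w)=0$ fixes the mean of $w$. With $\rho=P-1$, we obtain
\begin{equation}
\|w\|_1\lesssim\|D\|_\infty\quad\text{whenever }\|\rho\|_\infty\le1/2 .
\label{energy}
\end{equation}
The drift has dropped out of this estimate.

The second step shows that $\rho$ is indeed small. Let $m=\lceil(\ln L)^{2/\epsilon}\rceil$ and $\tau=Fm\le1/2$. Consider any field $F'\in[0,F]$ and a sample with $\|\rho\|_\infty\le\tau$. The function $P(y)e^{-2F'(y_1-x_1)}$ is harmonic for the conductances $c_be^{2F'(b_1-x_1)}$, where $b_1$ is the abscissa of the midpoint of $b$. In the box of radius $m$ around $x$, these have bounded ratios and the function varies by $O(\tau)$. Thus $\|D\|_\infty\lesssim m^{-\epsilon}\tau$, and Eq.~(\ref{energy}) gives $|\partial P(x)|\lesssim\tau L(\ln L)^{-3/2}$.

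Now define, for all samples,
\[
Y=\min(\|\rho\|_\infty/\tau,1),\quad X_x=(1-Y)\rho(x)/\tau .
\]
These continuous functions are constant where $\|\rho\|_\infty\ge\tau$, so $|\partial Y|,|\partial X_x|\lesssim L(\ln L)^{-3/2}$ almost everywhere. Translation invariance and $\sum_xX_x=0$ give $\av{X_x}=0$. Also, $\max_x|X_x|=Y(1-Y)$. Apply Eq.~(\ref{pisier}) with $p$ a small multiple of $\ln^3L$. Except with probability $e^{-\mathrm{const}\,\ln^3L}$,
\[
Y(1-Y)\le0.1,\qquad|Y-\av Y|\le0.1 .
\]
These inequalities rule out $\av Y=1/2$. As $\av Y$ is continuous in $F'$ and vanishes at $F'=0$, it is below $1/2$ at $F'=F$. Hence $Y<1$, with the same exceptional probability. The limit $F\to0$, in which $\rho/v\to-\phi$, then bounds $\phi$, and $\phi^2$ by symmetry. We have shown that
\begin{equation}
\|\rho\|_\infty,\|D\|_\infty\le\Lambda v,\qquad\|\phi^k\|_\infty,\|E^k\|_\infty\le\Lambda .
\label{sup}
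\end{equation}
It follows that $\|w\|_1\le\Lambda v$ and $|a-c|\le\Lambda v$. The energy estimate at zero field likewise gives $\|\nabla\dot\phi^k\|,\|\dot{j}^k\|\le\Lambda$.

Write $j^k-Ae_k$ as the lattice curl of a stream function $\psi^k$ of zero mean. Then $|\partial\psi^k(x)|\le\Lambda L$ and $|\partial A|\le\Lambda$, while $\av{A_{ik}}=\sigma\delta_{ik}$ by symmetry. Equation~(\ref{pisier}) with $p=(\ln L)^{3/2}$ gives $\|\psi^k\|_\infty\le\Lambda$ and $|A_{ik}-\sigma\delta_{ik}|\le\Lambda/L$. The same argument bounds by $\Lambda$ the image of $\phi$ under any given bounded Fourier multiplier.

These bounds fail with a probability smaller than every power of $1/L$. The exceptional samples do not affect our averages, because in them each quantity we use exceeds its stated bound by at most a power of $L$. For the undriven network this follows from $\|E^k\|\lesssim1$. For $F\le L^{-2}$ it follows from $(\nabla P,J)=0$, which gives $\|\nabla\rho\|\lesssim v$ and $\|\rho\|_\infty\le1/2$ in every sample. For larger $F$ we have $1/v\le L^2$ and $P\le N$, neighboring values of $P$ have bounded ratios, and $|\partial\ln P/\partial\ln c_b|\le1$ by Kirchhoff's spanning-tree formula.

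Let us record two consequences. Set $\tilde\jmath^k=j^k-\sigma e_k$. The field $f\operatorname{curl}\psi^k$ differs from the conserved field $\operatorname{curl}(f\psi^k)$ by terms of the form $\psi^k\nabla f$. Therefore
\begin{equation}
|(\nabla u,f\tilde\jmath^k)|\le\Lambda\|\nabla u\|\,\|f\|_1 .
\label{flux}
\end{equation}
Next, for a bond field $h$, let $\Gamma h=c(h-\nabla u)$, with $u$ chosen to make this current conserved. The operator $\Gamma$ is symmetric, has norm at most one, and annihilates gradients. Equation~(\ref{J}) reads
\begin{equation}
J=vj^1+\Gamma[(vM_1\rho-\gamma\nabla_1\rho)e_1],
\label{exact}
\end{equation}
from which
\begin{equation}
\|D-vE^1\|\le\Lambda v^2,\qquad\|\nabla(\rho+v\phi)\|\le\Lambda v^2 .
\label{lin}
\end{equation}

The third step bounds the spectrum of $\delta J=J-\sigma ve_1$. Its two components behave differently, so we introduce the weights $\omega_1(q)=1+v/[q]$ and $\omega_2(q)=1$. Let $Z_i=\max_qL\av{|\widehat{\delta J_i}(q)|^2}^{1/2}/\omega_i(q)$. The inequality $[q]\le[q']+[q+q']$ gives $\sum_{q'}\omega_i(q')^2[q+q']^{-2}\lesssim\omega_i(q)^2N\ln L$. Hence
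\[
\|\chi_q\delta J_i\|_{-1}=\tO(Z_i\omega_i(q)).
\]
By Eq.~(\ref{response}), $|\partial\hat J_i(q)|\le\Lambda v(1+\|\chi_qJ_i\|_{-1})$. The mean of $\widehat{\delta J_i}(q)$ vanishes for $q\ne0$. At $q=0$, reflection symmetry gives $\av{J_2}=0$, and Eq.~(\ref{lin}) gives $|\av{\delta J_1}|\le\Lambda v^2\le\Lambda v\omega_1(0)/L$. Equation~(\ref{pisier}) now yields $Z_i\le\Lambda v(1+Z_i)$. We choose $n_0$ so that $\Lambda v\le1/2$, and conclude that
\begin{equation}
\|\chi_q\delta J_i\|_{-1}=\tO(v\,\omega_i(q)).
\label{spec}
\end{equation}

The fourth step determines the density. For $q\ne0$, take the test function $u=\chi_q+f$, where $f=\phi^k\nabla_k\chi_q$. At every bond, $|\nabla u+iq_kE^k\chi_q|\le\Lambda q^2$. We evaluate the three terms of $(\nabla u,\dot J)=0$. Equations~(\ref{sup}), (\ref{flux}), and (\ref{lin}) give
\begin{align*}
(\nabla u,a\nabla w)&=\sigma q^2\hat w(q)+\tO(vq^2+v^2|q|),\\
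(\nabla u,\dot cD)&=-ivq_k(\chi_q\dot c,E^1E^k)+\tO(vq^2+v^2|q|).
\end{align*}
In the remaining term, conservation of $J$ turns $(\nabla f,JMw)$ into $-(JMf,\nabla w)$, which is at most $\Lambda v^2|q|$. We insert $J=\sigma ve_1+\delta J$ in $(\nabla\chi_q,JMw)$ and use Eq.~(\ref{spec}), obtaining
\begin{align*}
(\nabla u,JMw)={}&-i\sigma vq_1\hat w(q)\\
&+\tO(v^2|q|+v^3|q_1|/|q|).
\end{align*}
Lattice symbols have been replaced by their leading powers of $q$, which is allowed because $|\hat w(q)|\le\Lambda v/|q|$. All these bounds hold for the supremum of the error over $\dot c$. Since $|q^2+ivq_1|\ge\max(q^2,v|q_1|)$,
\begin{equation}
\hat w(q)=-\frac{ivq_k(\chi_q\dot c,E^1E^k)}{\sigma(q^2+ivq_1)}+\tO(v\,\omega_1(q)).
\label{what}
\end{equation}

The left side is the variation of $\widehat{\ln P}(q)$. On the right we recognize $E^1_bE^k_b=N\partial A_{1k}/\partial c_b$, a consequence of $A_{ik}=(E^i,cE^k)$. Define
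\[
\Xi_k(q)=\sum_b\chi_q(b)\,\Delta_bA_{1k}.
\]
Applying Eq.~(\ref{mart}) bond by bond to Eq.~(\ref{what}), we find
\begin{align}
\widehat{\ln P}(q)&=-\frac{iv\,q\cdot\Xi(q)}{\sigma(q^2+ivq_1)}+\tO\Big(\frac{v\,\omega_1(q)}L\Big),\label{lnP}\\
\hat\phi(q)&=\frac{iq\cdot\Xi(q)}{\sigma q^2}+\tO(1/L).\label{phihat}
\end{align}
The second line is the limit $v\to0$ of the first. Because $|\chi_q|=1$, the $\Xi_k$ have the same covariance matrix as the $A_{1k}$, and reflection symmetry makes it diagonal. Thus
\begin{equation}
N\av{\Xi\,\Xi^\dagger}=\operatorname{diag}(Q_1,Q_2),\quad N^2\av{|\Xi|^4}\lesssim1 .
\label{Xi}
\end{equation}
The last bound follows from Burkholder's inequality and Eq.~(\ref{green}).

Let $R_\pm$ be the Fourier multipliers $q^2/(q^2\pm ivq_1)$. We claim that
\begin{equation}
\rho(\pm F)=\mp vR_\pm\phi+\tO(v^{3/2}).
\label{rho}
\end{equation}
For the modes $0<|q|\le\sqrt v$, sum the squared errors in Eqs.~(\ref{lnP}) and (\ref{phihat}), and use $|\ln P-\rho|\le\Lambda v^2$. For $|q|>\sqrt v$, use Eq.~(\ref{lin}) and $|R_\pm-1|\le\sqrt v$. The negative field is treated identically.

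The fifth step passes to the net current. Equations~(\ref{exact}) and (\ref{rho}) give
\begin{equation}
-\cJ/v^2=\Gamma h+\tO(\sqrt v),\quad h=(M_1R\phi)\,e_1,
\label{net}
\end{equation}
where $R=(R_++R_-)/2=q^4/(q^4+v^2q_1^2)$. Let $\Pi$ be the orthogonal projection onto conserved fields. For every bond field $\zeta$,
\begin{equation}
\|\Gamma\zeta-j^k(\Pi\zeta)_k\|\le\Lambda\|\zeta\|_1 .
\label{twoscale}
\end{equation}
To see this we may assume $\zeta=\Pi\zeta$. Then $\zeta+\nabla(\phi^k\zeta_k)$ is within $\Lambda\|\nabla\zeta\|$ of $E^k\zeta_k$. Moreover, $\Gamma(E^k\zeta_k)=j^k\zeta_k-c\nabla u$, where $(\nabla u,c\nabla u)=(\nabla u,\tilde\jmath^k\zeta_k)$. Equation~(\ref{flux}) gives $\|\nabla u\|\le\Lambda\|\zeta\|_1$, as required.

Let the superscript $<$ denote restriction to $|q|\le q_0$, with $q_0\ge1/L$. We apply Eq.~(\ref{twoscale}) to $(\zeta,\Gamma h)=(\Gamma\zeta,h)$ for fields with $\zeta=\zeta^<$, and obtain
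\[
\|(\Gamma h-\sigma\Pi h)^<\|\le\Lambda q_0+\sum_k\|(\tilde\jmath^k_1h_1)^<\| .
\]
Each Fourier coefficient of $\tilde\jmath^k_1h_1$ has mean zero. At $q=0$ this holds because the inversion $x\to-x$ changes its sign. The variation of the coefficient is at most $\Lambda(1+\|\chi_q\tilde\jmath^k_1\|_{-1})$. This is $\tO(1)$, since Eq.~(\ref{pisier}) makes every coefficient of $\tilde\jmath^k$ of size $\tO(1/L)$. Using Eq.~(\ref{pisier}) again, every coefficient of $\tilde\jmath^k_1h_1$ is $\tO(1/L)$. There are $O(Nq_0^2)$ modes, so the right side above is $\tO(q_0)$.

The symbol of $\Pi$ is $1-q\otimes q/q^2+O(|q|)$. Together with Eq.~(\ref{phihat}), this gives $\sigma\Pi h^<=W^<+\tO(q_0)$ and
\begin{gather}
-\cJ^</v^2=W^<+\tO(q_0+\sqrt v),\label{W}\\
\hat W(q)=\frac{iq_2\;q\cdot\Xi(q)}{q^4+v^2q_1^2}\,(q_2,-q_1),\quad\hat W(0)=0.\nonumber
\end{gather}
Take $q_0=s^{-1/2}$. The modes above $q_0$ have $|\tilde\mu|\lesssim1/(s|q|)\le s^{-1/2}$, while $\cJ/v^2$ and $W$ are both $\tO(1)$. Hence
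\begin{equation}
\Big\langle\Big|\sum_x\mu g-\sum_q\tilde\mu|\hat W|^2\Big|\Big\rangle\le\Lambda(F^{1/2}+s^{-1/2}).
\label{sample}
\end{equation}
Equation~(\ref{Xi}) gives $N\av{|\hat W|^2}=S$, which proves Eq.~(\ref{main}). Equation~(\ref{lanes}) is the Fourier series $Q_2\sum_{n\ne0}\cos(2\pi nt)/(2\pi n)^2$.

To go further we need two facts about sums of $S$. The first concerns long waves. We have $S\lesssim R/q^2$, and the modes with $q_1=0$ contribute at most $1/12$ to $N^{-1}\sum R/q^2$. For the other modes, $R/q^2\le v^{-2}+q_2^2/(q_2^4+v^2q_1^2)$. Bounding the sum over $q_1$ by an integral gives, for $\delta\le1$,
\begin{equation}
N^{-1}\sum_{q_1\ne0,\ |q|\le\delta v}R/q^2\lesssim\delta .
\label{IR}
\end{equation}
The second fact is that, with $\nu=(q_2,-q_1)/|q|$,
\begin{align}
N^{-1}&\sum_{q\ne0}S\,\nu\otimes\nu\,\cos(q\cdot x)\nonumber\\
&=\operatorname{diag}(\kappa_1,\kappa_2)\,\cL(1+|x|)+O(1).
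\label{sum}
\end{align}
Indeed, the modes $|q|\le1/\ell$ contribute $O(1)$ by the first fact. For $1/\ell<|q|<1/(1+|x|)$, setting $v=0$ and $\cos(q\cdot x)=1$ and passing to an integral costs $O(1)$. The angular integral gives $\kappa_1=(Q_1+5Q_2)/32\pi$ and $\kappa_2=(Q_1+Q_2)/32\pi$, whose sum is $\kappa$. By summation by parts, each remaining dyadic shell of radius $|q|$ contributes $O(1/[|q|(1+|x|)])$, and these terms add up to $O(1)$.

We can now prove the logarithmic law. Take for $q_0$ an inverse power of $\ln L$, so high that $\Lambda q_0\ln L\to0$ in what follows. Let $h'$ be the part of $h$ in the band $1/(q_0L)\le|q|\le q_0$, and let $V=\Pi h'$. Then $\av{\|h-h'\|^2}\lesssim\ln(1/q_0)=o(\ln\ell)$. For the low modes this follows from Eq.~(\ref{phihat}). For the high modes it follows by averaging Eq.~(\ref{phiinc}) over a square whose side is a large multiple of $1/q_0$. By Eqs.~(\ref{net}) and (\ref{twoscale}), the mean square of $\cJ/v^2+j^kV_k$ is therefore $o(\ln\ell)$.

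The correlation function of $j^kV_k$ is the spatial mean of the product of $j^k(y)\cdot j^l(y+x)$ and $V_k(y)V_l(y+x)$. The second factor is bounded by $\Lambda$ and contains only modes $|q|\le2q_0$. The fluctuating part of the first has Fourier coefficients $\tO(1/L)$, by Eq.~(\ref{pisier}). We may thus replace the first factor by its average, at a cost $\tO(q_0)$. The spatial mean of the second factor has variation at most $\Lambda\|V\|_{-1}\le\Lambda q_0L$, so its fluctuations are also $\tO(q_0)$. Its average is $\sigma^{-2}$ times Eq.~(\ref{sum}), up to $O(\ln(1/q_0))$. Consequently
\begin{equation}
g(x)=\frac{\cL(1+|x|)}{\sigma^2}\sum_k\kappa_k\av{j^k(0)\cdot j^k(x)}+o(\ln\ell),
\label{gx}
\end{equation}
where the error is measured in mean absolute value and is uniform in $x$. The averages with $k=1,2$ agree after summation over $|x|=r$, by exchange of the axes. In particular, $T=\kappa\ln\ell/[\theta g(0)]$ tends to one in probability. Since $|g(x)|\le g(0)$, Eqs.~(\ref{gx}) and (\ref{jj}) prove Eq.~(\ref{log}).

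For Eq.~(\ref{fine}) we must also control samples in which $g(0)$ is unusually small. Projecting Eq.~(\ref{W}) on the band gives $g(0)^{1/2}\ge\sigma\|V\|-\tO(q_0+\sqrt v)$. We have just seen that $\sigma^2\|V\|^2$ has mean $(\kappa+o(1))\ln\ell$ and fluctuations $\tO(q_0)$. By Chebyshev's inequality, $T$ is below a constant except with probability $o(1/\ln L)$. The exceptional samples contribute $o(1)$ to the left side of Eq.~(\ref{fine}), and we set $T=0$ on them. By Eq.~(\ref{sample}), that side equals $\sum_q\tilde\mu\av{T|\hat W|^2}+o(1)$. The Cauchy--Schwarz inequality and Eq.~(\ref{Xi}) give, uniformly in $q$,
\[
N\av{T|\hat W|^2}=S+o(1)R/q^2 .
\]
Comparison of the bin with a continuous annulus gives
\begin{equation}
|\tilde\mu(q)|\lesssim[|q|(r+s)]^{-1/2}+1/s .
\label{mu}
\end{equation}
With Eq.~(\ref{IR}), this yields $N^{-1}\sum|\tilde\mu|R/q^2\lesssim1+\cL(r+s)$ and proves Eq.~(\ref{fine}).

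Next we evaluate $\cG(r)$. For $|q|$ of order $1/\ell$ we have $\tilde\mu(q)=\mathrm J_0(|q|r)+o(1)$, and Eq.~(\ref{mu}) controls the larger $q$. This gives Eq.~(\ref{collapse}). When $FL\to\infty$, the modes with $q_1=0$ produce the angular average of Eq.~(\ref{lanes}), which is the second line of Eq.~(\ref{bessel}). By Eqs.~(\ref{IR}) and (\ref{mu}), the other modes form a Riemann sum converging to the Fourier transform of the angular average $\bar S$ of $S$. In units with $v=1$, the average of $(q^2+\cos^2\varphi)^{-1}$ over $\varphi$ is $f=(q^4+q^2)^{-1/2}$. This formula and its derivative with respect to $q^2$ give
\[
\bar S=(Q_1-Q_2)\big[(q^4+\tfrac12q^2)f-q^2\big]+\tfrac12Q_2f .
\]
The transform of $f$ is $B_0(r/2)/2\pi$ \cite{gr}. Multiplication by $q^2$ corresponds to $-\nabla_r^2$, and the polynomial term does not contribute at $r>0$. The Bessel recurrences give $\nabla_r^2B_0=(B_0-B_1)/2$ and $\nabla_r^2B_1=-H/4$. The square bracket therefore transforms into $H/16\pi$, which proves Eq.~(\ref{bessel}).

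The statements about $\xi$ follow. Equation~(\ref{sum}) gives $\cG(r)=\kappa\cL(r+s)+O(1)$. Hence $\bar C<2$ up to a fixed fraction of $\ell$, which is Eq.~(\ref{xi1}). For bounded $FL$, Eq.~(\ref{xi2}) holds by definition. For $FL\to\infty$ at fixed $z$,
\[
16\pi\cG\to Q_1H+Q_2(4B_0-H+4\pi/3).
\]
The coefficient of $Q_2$ is positive because $B_2\le1/4$. Also, $H\simeq-1/(2z^3)$ at large $z$, so $\varrho_*>0$. If $Q_2/Q_1<\varrho_*$, the limit is negative at some finite $z$, which gives Eq.~(\ref{xi2}). If $Q_2/Q_1>\varrho_*$, it has a positive lower bound. The first sign change is then that of the polynomial in Eq.~(\ref{bessel}), which gives Eq.~(\ref{xi3}).

It remains to verify the properties of the $Q_k$. Raising one conductance $c_{b'}$ from $e^{-U}$ by an amount $\delta$ changes the field to
\begin{equation}
E^k_b-\frac{\delta\,E^k_{b'}\,\nabla\nabla G(b,b')}{1+\delta\,\nabla\nabla G(b',b')},
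\label{rank}
\end{equation}
where the denominator lies in $[1,e^U]$. In particular, changing $c_b$ alters $E^1_b$ by a factor of at most $e^U$. On a horizontal bond $\av{E^1_b}=1$, so the mean of $NA_{11}$ conditional on $c_b$ has slope at least $e^{-2U}$. Adding these orthogonal contributions gives $Q_1\ge e^{-4U}\Var c$, which is of order $U^2$ for small $U$. On the other hand, the one-variable Poincar\'e inequality bounds $Q_2$ by an absolute constant times $U^2\max_b\av{(E^1_bE^2_b)^2}$. On each bond one of these two factors is a component of $\nabla\phi^k$, whose mean square is $O(U^2)$. The higher moments are bounded, so $Q_2/Q_1\to0$ as $U\to0$.

Finally, suppose that $Q_2\to0$ as $L\to\infty$ for some $U>0$. Let $f$ be a smooth function of finitely many conductances, including $c_b$, that vanishes near the ends of their range. Integration by parts gives $\av{E^1_bE^2_bf}=N\av{A_{12}f'}$, where $f'$ is a bounded local function of zero mean. We may replace $Nf'$ by the sum of its $N$ translates, whose variance is $O(N)$. Thus $\av{E^1_bE^2_bf}=O(\sqrt{Q_2})\to0$. By Eqs.~(\ref{green}) and (\ref{phiinc}) and the uniqueness of the stationary corrector gradient \cite{kunnemann}, the $E^k_b$ converge in probability to the fields of the infinite network. These would therefore satisfy $E^1_bE^2_b=0$ almost surely.

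The form (\ref{rank}) survives the limit. As a function of one conductance, $E^k_b$ thus vanishes either identically or at no more than one point. Up to null sets, the event $E^k_b=0$ depends on no single conductance, so it has probability zero or one. Since $E^1_1$ and $E^2_2$ have mean one, they are almost surely nonzero, and hence $E^2_1=0$ everywhere. Then $E^2_2$ depends only on $x_2$, because $E^2$ has no curl, and $j^2_2$ depends only on $x_1$, because $j^2$ is conserved. The vertical conductances would be a function of $x_1$ times a function of $x_2$. This has probability zero, so the limit of $Q_2$ is positive. The proof is complete.

The analysis does not cover a fixed field with $L\to\infty$, or the borderline $Q_2/Q_1=\varrho_*$. We have also not proved that the case of Eq.~(\ref{xi3}) occurs for some $U$. As an indication only, a formal expansion gives $Q_2/Q_1\simeq U^2/24\pi$, while tabulated Bessel functions give $\varrho_*\approx2\times10^{-3}$. This would place the change of behavior near $U=0.4$.

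In summary, we have derived the structure factor of the net currents in a 2D random potential under weak \ac bias, for any disorder strength. It depends on the disorder only through the fluctuations of the diagonal and off-diagonal conductivities of the undriven network. The correlation function is logarithmic up to the scale $\min(L,1/F)$, and the finite-size scaling variable is $FL$. For weak disorder the correlation length has the exponents $\alpha=\beta=1$. For every disorder strength, system-wide lanes coexist with the vortices.

These results have a simple interpretation. Each region of the medium conducts slightly better or worse than average, and also deflects the current slightly sideways. The field thereby creates a density modulation that is odd in $F$. The drift is odd as well, so their product survives the average over a period. On scales beyond $1/F$ the drift washes out modulations that vary along the field, and this limits the size of the vortices. It cannot wash out a modulation that is constant along the field. The sideways deflections of successive rows then add up like the steps of a random walk, which is why Eq.~(\ref{lanes}) is the covariance of a Brownian bridge with its mean removed.

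\begin{thebibliography}{99}
\bibitem{bg} J.-P. Bouchaud and A. Georges, Phys. Rep. {\bf 195}, 127 (1990).
\bibitem{reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{mdb} M. A. Makeev, I. Der\'enyi, and A.-L. Barab\'asi, arXiv:cond-mat/0401068; Phys. Rev. E {\bf 71}, 026112 (2005). The exponents are quoted from the preprint.
\bibitem{makeev} M. A. Makeev, {\it Two-dimensional driven diffusion in a random potential}, journal article listed at experts.umn.edu.
\bibitem{smm} T. Sadhu, S. N. Majumdar, and D. Mukamel, Phys. Rev. E {\bf 84}, 051136 (2011).
\bibitem{ro} S. Ro, Y. Kafri, M. Kardar, and J. Tailleur, Phys. Rev. Lett. {\bf 126}, 048003 (2021).
\bibitem{bj} V. Becker and H. K. Janssen, arXiv:cond-mat/9904216.
\bibitem{ldg} P. Le Doussal and T. Giamarchi, Phys. Rev. B {\bf 57}, 11356 (1998).
\bibitem{ggn} N. Gantert, X. Guo, and J. Nagel, Ann. Probab. {\bf 45}, 2533 (2017).
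\bibitem{bx} A. Bou-Rabee and R. Xu, arXiv:2605.26082.
\bibitem{mo} J.-C. Mourrat and F. Otto, Ann. Probab. {\bf 44}, 3207 (2016).
\bibitem{akm} S. Armstrong, T. Kuusi, and J.-C. Mourrat, Invent. Math. {\bf 208}, 999 (2017).
\bibitem{dgo} M. Duerinckx, A. Gloria, and F. Otto, Commun. Math. Phys. {\bf 377}, 259 (2020); arXiv:1602.01717.
\bibitem{go} A. Naddaf and T. Spencer, unpublished (1998); A. Gloria and F. Otto, Ann. Probab. {\bf 39}, 779 (2011).
\bibitem{bsw} M. Biskup, M. Salvi, and T. Wolff, Commun. Math. Phys. {\bf 328}, 701 (2014).
\bibitem{delmotte} T. Delmotte, Colloq. Math. {\bf 72}, 19 (1997), Proposition 6.2.
\bibitem{gno1} A. Gloria, S. Neukamm, and F. Otto, Invent. Math. {\bf 199}, 455 (2015).
\bibitem{gno2} A. Gloria, S. Neukamm, and F. Otto, ESAIM Math. Model. Numer. Anal. {\bf 48}, 325 (2014); arXiv:1409.1157. The periodic Green function bounds are stated in Sec.~3.
\bibitem{marahrens} D. Marahrens and F. Otto, Probab. Theory Relat. Fields {\bf 163}, 527 (2015), Theorem 1.
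\bibitem{pisier} G. Pisier, in {\it Probability and Analysis}, Lecture Notes in Mathematics Vol.~1206 (Springer, Berlin, 1986), p.~167.
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), formula 6.552.1.
\bibitem{kunnemann} R. K\"unnemann, Commun. Math. Phys. {\bf 90}, 27 (1983).
\end{thebibliography}

\end{document}
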